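\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{natbib}
\usepackage[margin=1.2in]{geometry}
\newtheorem{assm}{Assumption}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{When Can Any Institution Overcome Rational Ignorance?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Voters who care about the outcome of an election acquire flexible information about the incumbent at a uniformly posterior-separable cost. A designer may enlist any number of them and use any extensive game form. I determine exactly when she can make the decision almost surely correct: if and only if some voters' cost of attention is not bounded below by a positive multiple of mutual information. In that case, which includes quadratic costs however high, the first best can be approached while the electorate's total attention cost vanishes. Otherwise, mistakes are bounded away from zero across all electorate sizes, institutions, and equilibria. When each voter learns once, the bound has a closed form, and with Shannon costs and centrist voters it is attained by letting one voter decide. Partisanship cannot improve on that voter under simultaneous or roll-call voting. Under a confidential procedure it can, and I find the exact asymptotic gain as attention becomes cheap.
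\end{abstract}

\section{Introduction}

Two old arguments about democracy point in opposite directions. Condorcet observed that many poorly informed voters can reach an excellent decision together. \citet{downs} observed that a voter who is unlikely to matter has little reason to become informed. Analyses of this conflict usually fix the voting rule or the signal that voters can buy. When information fails to aggregate in such a model, one cannot tell whether a better institution would have succeeded. This paper asks when rational ignorance can be overcome by \emph{some} institution, and gives a necessary and sufficient condition.

I use the accountability environment of \citet{lihu}. An incumbent's performance is good or bad, and voters with different partisan preferences choose their own signals about it. Accountability and selection both depend on the \emph{societal incentive power} $\xi$, the amount by which good performance raises the probability of re-election. Li and Hu compute $\xi$ under majority rule for three expressive voters with fixed bandwidths. To make room for Downs's argument, I let voters care about who wins and pay for the attention they use. I also leave the institution unrestricted. It may involve any number of voters, deliberation, a mediator, confidential messages, and repeated opportunities to learn.

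Suppose that a signal costs the expected increase in $h(\mu)$, where $\mu\in[-1,1]$ is the voter's posterior mean of performance. The answer depends on a single number,
\[
\kappa=\inf_{-1<\mu<1}\,(1-\mu^2)\,h''(\mu),
\]
which is the lowest price per unit at which the voter can buy mutual information. Theorem \ref{thm_main} shows that $\xi$ can be brought arbitrarily close to one if and only if $\kappa=0$ for some group of voters. When it can, the whole electorate's attention cost can be made negligible as well. When it cannot, an incumbent whose effort is costly enough escapes discipline under every institution, although informed voters would discipline him.

The two most familiar attention costs fall on opposite sides of this line. Consider centrist voters whose cost is either five times mutual information or the quadratic cost with the same curvature at the prior. A voter deciding alone is right about $55$ percent of the time in both cases. With the quadratic cost, a suitable institution is right $99.9$ percent of the time. With the Shannon cost, no institution in which each voter learns once does better than the lone voter.

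The last statement is an instance of Theorem \ref{thm_sharp}. If each voter learns once and partisan preferences are at most $v$ in absolute value, then
\[
\xi\le\tanh\frac{1+v}{2\kappa}.
\]
The appearance of $v$ bears on Li and Hu's finding that polarization can strengthen accountability. Under simultaneous voting with any rule, and under any public roll call, the bound holds with $v$ replaced by zero. With Shannon costs and a confidential procedure that waits for opposing partisans to agree, the full bound is asymptotically attained as attention becomes cheap.

The negative results compare two totals. The sum of voters' influences is at most the variance of the outcome given performance, so an accurate institution has little influence to distribute. When $\kappa>0$, each voter's information is at most a constant times his influence. Accuracy therefore destroys the incentives on which it depends. The positive result uses the fact that being consulted is itself informative. By consulting more people in one state than in the other, the designer can place every consulted voter at a belief where information is cheap.

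\subsection{Related literature}

\paragraph{Rational ignorance} \citet{martinelli} studies majority elections in which voters choose the precision of a symmetric signal. He shows that aggregation depends on the derivatives of the cost at zero precision; see also \citet{triossi} and \citet{heese}. Flatness at the prior, $h''(0)=0$, is one way to have $\kappa=0$. Once the institution is a choice variable, curvature at every belief matters, and it must be measured against entropy. \citet{gomberg} study entropy-cost elections with opinion polls and find that accuracy in the informative symmetric equilibrium does not depend on the size of the electorate. These papers examine particular voting games, whereas the bounds below cover all game forms and all equilibria.

\paragraph{Committee design} \citet{persico}, \citet{gerardi}, \citet{koriyama}, and \citet{gershkov} design committees whose members can buy a given signal at a fixed cost. My constructions borrow from Gershkov and Szentes the device of consulting voters in a concealed random order, and from Gerardi and Yariv the use of ex post inefficient decisions as incentives. \citet{akkar} allows flexible learning and finds that a dictatorship is the best simultaneous mechanism. His reason is different from mine: a lobbyist supplies the information, and the dictator acquires none. That disagreement can motivate learning is familiar from \citet{chekartik}. \citet{strulovici} obtains an impossibility result for sequential investigations from the attrition of evidence. Here evidence is never used up.

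\paragraph{Influence in large groups} Bounds on total influence go back to \citet{flp} and \citet{alnajjar}, and \citet{sugaya} use a related variance decomposition in repeated games. Lemma \ref{lem_totals}(i) is of this kind. Such a bound does not by itself limit aggregate information, since many voters may each learn a little. The new steps are Lemmas \ref{lem_dynamic} and \ref{lem_static}. The proof of the former adapts a stopping-time iteration from the theory of BMO martingales \citep{kazamaki}.

\paragraph{Rational inattention} The Shannon cost is due to \citet{sims}. For uniformly posterior-separable costs and their optimality conditions, see \citet{cdl}. Under these costs, the price of a given experiment varies with the decision-maker's belief, a feature examined by \citet{dmr}. Theorem \ref{thm_main} identifies when a designer can exploit it fully.

\section{Model}

\subsection{Setup}

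\paragraph{Candidates and voters} An incumbent $R$ faces a challenger $L$. As in \citet{lihu}, a high-ability incumbent can pay $c>0$ to raise the probability of good performance from $p_0$ to $p_1$, a low-ability incumbent cannot, and office is worth one. When the high-ability incumbent is expected to work, performance $\omega\in\{-1,1\}$ is uniformly distributed and equals the incumbent's conditional expected ability. The challenger's expected ability is zero.

There is a finite set $\mathcal K$ of groups, each with as many voters as the designer wishes to use. Let $Y=1$ if $R$ wins and $Y=0$ otherwise. A voter in group $k$ receives $(v_k+\omega)Y$ less his attention cost, where $v_k\in(-1,1)$ is his partisan preference. Under full information, everyone would retain the incumbent exactly when $\omega=1$.

\paragraph{Institutions} An \emph{institution} is a finite extensive game form with perfect recall. Its players are voters, its chance moves are independent of $\omega$, and each terminal node names a winner. Some information sets are \emph{learning sets}. At a learning set, the voter chooses a finite signal structure $\Pi(\cdot\mid\omega)$ and observes its realization $z$. Given $\omega$ and $\Pi$, the realization is independent of the past. Both $\Pi$ and $z$ are private, and they affect play only through his later actions. From now on, histories include signal realizations, and a voter's information sets record his own. Finite randomization over signals is treated as part of the signal.

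An institution is \emph{single-learning} if each voter meets at most one learning set along any path. The timing of that opportunity, what he is told beforehand, and all later communication remain unrestricted.

\paragraph{Accountability and selection} An \emph{equilibrium} is a Nash equilibrium among the voters under the uniform prior. The equilibria that I construct are also perfect Bayesian. The societal incentive power is
\[
\xi=\P(Y=1\mid\omega=1)-\P(Y=1\mid\omega=-1).
\]
Effort raises the incumbent's chance of winning by $(p_1-p_0)\xi$. An equilibrium therefore sustains accountability if and only if $\xi\ge\hat c:=c/(p_1-p_0)$. The winner's expected ability is then $\E[\omega Y]=\xi/2$, and the decision is wrong with probability $(1-\xi)/2$. Let $\xi^*$ be the supremum of $\xi$ over all institutions and their equilibria.

\subsection{Key assumptions}

At a learning set $I$, write $\mu_I=\E[\omega\mid I]$, $\pi_z=\P(z\mid I)$, and $\mu_z=\E[\omega\mid I,z]$. These are computed by Bayes' rule from the strategies in use, including the voter's own if he deviates.

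\begin{assm}\label{assm_cost}
At each learning set $I$ that he reaches, a voter in group $k$ pays $\sum_z\pi_zh_k(\mu_z)-h_k(\mu_I)$. The function $h_k$ is continuous, strictly convex, and even on $[-1,1]$, is twice differentiable on $(-1,1)$, and vanishes at zero.
\end{assm}

These are the regularity conditions of Li and Hu. The cost is the mutual information between $\omega$ and $z$ when $h_k$ equals
\[
h_S(\mu)=\tfrac12(1+\mu)\log(1+\mu)+\tfrac12(1-\mu)\log(1-\mu).
\]
Since $h_S''(\mu)=1/(1-\mu^2)$, the \emph{entropy price}
\[
\kappa_k=\inf_{-1<\mu<1}(1-\mu^2)h_k''(\mu)
\]
is the largest $\kappa$ for which $h_k-\kappa h_S$ is convex. Equivalently, it is the largest $\kappa$ such that every signal, at every belief, costs at least $\kappa$ times its mutual information.

The Shannon cost $\kappa h_S$ has entropy price $\kappa$. The quadratic cost $\lambda\mu^2$ has entropy price zero for every $\lambda>0$, as does any cost with a finite slope at $\mu=1$.\footnote{An infinite slope does not guarantee a positive entropy price. A counterexample is $h''(\mu)=1/[(1-\mu^2)\log(e/(1-\mu^2))]$.} When all entropy prices are positive, define
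\[
s=\max_{k\in\mathcal K}\frac{1+|v_k|}{\kappa_k}.
\]
This is the largest stake that any voter has in the outcome, measured in units of his entropy price. I drop the subscript $k$ when discussing a single voter or group.

\section{Analysis}

Section \ref{sec_benchmark} considers a voter who decides alone. Section \ref{sec_signals} relates the information that voters acquire to the influence they hold. Section \ref{sec_main} presents the main results, and Section \ref{sec_cs} examines partisanship. Omitted proofs are in Appendix \ref{sec_proofs}.

\subsection{Benchmark}\label{sec_benchmark}

\begin{lem}\label{lem_benchmark}
If one centrist voter learns once and then picks the winner, $\xi$ is the maximizer of $\mu/2-h(\mu)$ on $[0,1]$, and he pays $h(\xi)$. Thus $\xi=\tanh(1/(2\kappa))$ if $h=\kappa h_S$, and $\xi=\min\{1,1/(4\lambda)\}$ if $h(\mu)=\lambda\mu^2$.
\end{lem}

\begin{proof}
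His posterior has mean zero, so his payoff is $\E[\max\{\mu_z,0\}-h(\mu_z)]=\E[|\mu_z|/2-h(|\mu_z|)]$. He therefore chooses two equally likely posteriors $\pm\mu^*$, where $\mu^*$ is the stated maximizer. Then $\xi=\E[\omega(2Y-1)]=\mu^*$.
\end{proof}

\subsection{Personalized signals and influence}\label{sec_signals}

Fix an institution and a strategy profile. Let $F_t$ be the probability that $R$ wins, conditional on $\omega$ and the complete history after $t$ moves. For a learning set $I$ reached with positive probability, define three quantities, each conditional on $I$:
\begin{itemize}
\item $W_I$, the expected squared change in $F$ when the signal is realized;
\item $J_I=\sum_z\pi_zh_S(\mu_z)-h_S(\mu_I)$, the mutual information acquired;
\item $V_I=\sum_z\pi_z(\mu_z-\mu_I)^2$, the variance of the voter's posterior.
\end{itemize}
Voter $i$'s \emph{influence} is $w_i=\sum_I\P(I)W_I$, and his \emph{information} is $j_i=\sum_I\P(I)J_I$, where the sums run over his learning sets. The first observation does not involve incentives.

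\begin{lem}\label{lem_totals}
For every institution and strategy profile,
\[
\text{(i) }\sum_iw_i\le\frac{1-\xi^2}{4};\qquad
\text{(ii) }\sum_ij_i\ge h_S(\xi);\qquad
\text{(iii) }\sum_{I:\,|\mu_I|<1}\P(I)\frac{V_I}{1-\mu_I^2}\ge\xi^2.
\]
\end{lem}

As $\xi$ approaches one, total influence vanishes while total information stays bounded away from zero. The next three lemmas show that voters with a positive entropy price will not behave in this way. The first says that no single signal comes close to ruling out a state.

\begin{lem}\label{lem_surprise}
Suppose that all entropy prices are positive, and let $B=4e^{2s}$. In any equilibrium, $\P(\omega\mid I,z)\ge\P(\omega\mid I)/B$ for both states $\omega$ and every pair $(I,z)$ of positive probability. Moreover, the same histories have positive probability in the two states.
\end{lem}

\begin{lem}\label{lem_dynamic}
Suppose that all entropy prices are positive. There is a finite $C(s)$, depending only on $s$, such that $j_i\le C(s)\,w_i$ for every voter $i$ in every equilibrium of every institution.
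\end{lem}

To see the idea, let a voter replace his signals with noise and act on the noise as though it were real. He saves his whole attention cost, so in equilibrium the deviation must change the outcome by a comparable amount. An institution could conceivably arrange this without giving him much influence. It could question him repeatedly and punish a pattern of answers that an attentive voter almost never gives. The proof rules this out by showing that an optimizing voter never makes his answers that easy to tell from noise.

With single learning, the exchange rate between information and influence is explicit.

\begin{lem}\label{lem_static}
Suppose that all entropy prices are positive. In any equilibrium of a single-learning institution, at every learning set $I$ of positive probability,
\[
\text{(i) }\frac{V_I}{1-\mu_I^2}\le4\sinh^2\Big(\frac{1+|v|}{2\kappa}\Big)W_I;\qquad
\text{(ii) }V_I\le4\sinh^2\Big(\frac1{2\kappa}\Big)W_I,
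\]
where $v$ and $\kappa$ belong to the voter who learns at $I$.
\end{lem}

The positive results use a simple class of single-learning institutions. In a \emph{sampling procedure}, a mediator collects a bounded number of ballots, one at a time. She uses the earlier ballots and her own randomization to decide which group to call next, when to stop, and who wins. Each ballot comes from a new voter, drawn uniformly from a finite pool of members of the chosen group. That voter is told only that he has been called. He learns and then votes $R$ or $L$.

Suppose that members of group $k$ vote $R$ with probability $r^k_\omega$ in state $\omega$, where $0<r^k_{-1}<r^k_1<1$. Let $N^k_\omega$ be the expected number of them who are called. The probability that $R$ wins is a polynomial in the groups' ballot probabilities. Let $D^k_\omega$ be its partial derivative with respect to that of group $k$, evaluated at the probabilities for state $\omega$. Finally, define
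\[
\psi^k_\omega(\mu)=h_k(\mu)+h_k'(\mu)(\omega-\mu).
\]

\begin{lem}\label{lem_sampling}
A called voter in group $k$ assigns odds $N^k_1/N^k_{-1}$ to $\omega=1$. Let $\mu^k_R$ and $\mu^k_L$ be his posterior means conditional on his ballot. If every group that is used satisfies
\begin{equation}\label{eqn_ic}
(v_k+\omega)\,D^k_\omega=N^k_\omega\big[\psi^k_\omega(\mu^k_R)-\psi^k_\omega(\mu^k_L)\big]\qquad\text{for }\omega=\pm1,
\end{equation}
then it is an equilibrium for each called voter to acquire the binary recommendation with probabilities $r^k_\omega$ and to follow it.
\end{lem}

\subsection{Electoral accountability and selection}\label{sec_main}

\begin{thm}\label{thm_main}
The following statements are equivalent.
\begin{enumerate}[(i)]
\item Some group has entropy price zero.
\item $\xi^*=1$. That is, for every $\hat c<1$, some institution sustains accountability.
\item For every $\epsilon>0$, some sampling procedure has an equilibrium in which $\xi>1-\epsilon$ and the expected attention costs of all voters sum to less than $\epsilon$.
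\end{enumerate}
If they fail, then $\xi^*\le\sqrt{C(s)/(C(s)+2)}<1$.
\end{thm}

The upper bound combines Lemmas \ref{lem_totals} and \ref{lem_dynamic}. The converse follows from a quantitative statement.

\begin{prop}\label{prop_construct}
Fix a group and a belief $\mu_0\in(-1,1)$. Let $\kappa_0=(1-\mu_0^2)h''(\mu_0)$ and $\zeta=\sqrt{2\log(1/\kappa_0)}$, and suppose that $0<\kappa_0\le1/4$ and $22\,\zeta\kappa_0<1-v^2$. Then a sampling procedure that uses only this group has an equilibrium with
\[
\xi\ge1-\frac{22\,\zeta\kappa_0}{1-v^2}
\]
and total expected attention cost at most $\zeta^2\kappa_0$.
\end{prop}

The procedure consists of an election and a poll, and a voter does not know which he is taking part in. In the election, the incumbent needs a quota of votes. The quota usually lies midway between his expected tallies in the two states. With small probabilities it equals one of those tallies, which makes the election close in that state. These two probabilities let the designer set the incentive to learn separately in each state, and so offset partisanship.

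The poll has no effect on who wins. It stops when the answers turn in the incumbent's favor, so its expected length is much greater when performance is bad. A voter who is called therefore becomes pessimistic, and the designer can move his belief to any $\mu_0\le0$. The poll does raise the number of voters who pay for information. The factor $1-\mu_0^2$ in $\kappa_0$ is what remains after the lower cost per voter is set against their larger number. With quadratic costs, the saving dominates as beliefs become extreme. With Shannon costs, $\kappa_0$ is the same at every belief.

The constant $C(s)$ is large. For single-learning institutions it can be replaced by a closed form.

\begin{thm}\label{thm_sharp}
Suppose that all entropy prices are positive.
\begin{enumerate}[(i)]
\item Every equilibrium of every single-learning institution has $\xi\le\tanh(s/2)$.
\item Suppose that there are $n$ voters, all centrist and with cost $\kappa h_S$. Among single-learning institutions and their equilibria, letting one voter decide maximizes both $\xi$ and the sum of payoffs net of attention costs. In particular, for every $n$, accountability is sustainable in this class if and only if $\hat c\le\tanh(1/(2\kappa))$.
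\end{enumerate}
\end{thm}

Part (ii) solves the design problem of \citet{gershkov} when the fixed signal is replaced by Shannon rational inattention, and it does so without requiring ex post efficiency. Drawing the decision-maker by lot makes the solution anonymous.

\subsection{Comparative statics}\label{sec_cs}

The bound in Theorem \ref{thm_sharp} increases with partisanship. Whether society can collect this gain depends on the institution. Call a single-learning institution \emph{simultaneous} if all learning precedes all other moves. Any deliberation and any voting rule may follow. Call it a \emph{roll call} if voters act one at a time, each learns and immediately casts his only ballot, and all ballots and chance moves are public. The order of voters and the decision to stop may depend on the public record.

\begin{prop}\label{prop_open}
Let $\kappa=\min_k\kappa_k>0$. Whatever the partisan preferences, every equilibrium of a simultaneous institution or a roll call has $\xi\le\tanh(1/(2\kappa))$.
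\end{prop}

With a common Shannon cost, then, no mix of partisans and centrists outperforms one centrist in these institutions. Confidential procedures are different.

\begin{prop}\label{prop_partisan}
Let the groups have partisan preferences $-v$, $0$, and $v$, where $0<v<1$, and a common cost $\kappa h_S$. Let $\xi^\circ(v,\kappa)$ be the supremum of $\xi$ over equilibria of single-learning institutions. Then
\[
\lim_{\kappa\to0}\ e^{(1+v)/\kappa}\cdot\frac{1-\xi^\circ(v,\kappa)}{2}=1.
\]
\end{prop}

The least attainable error is asymptotic to $e^{-1/\kappa}$ in a centrist society and to $e^{-(1+v)/\kappa}$ in a polarized one. Thus the bound in Theorem \ref{thm_sharp}(i) is asymptotically exact at every level of partisanship, including its leading constant.

The construction relies on what Li and Hu call an occasional big surprise. A right-wing voter loses $1+v$ when a good incumbent is removed, so his rare vote for $L$ is strong evidence. The same is true of a left-wing vote for $R$. The mediator consults one voter from each side until a pair agrees, so that the decision is made by someone who has crossed the party line. Rare confidential audits supply the remaining incentives.

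\section{Extensions}

\paragraph{Correlated signals} Let $\nu$ be a finite random variable that determines $\omega$ and also describes, for example, the content of shared news sources. Suppose that voters can acquire any signal about $\nu$ at $\kappa_k>0$ times its mutual information. Their signals can then be correlated given performance. Every equilibrium of a single-learning institution still satisfies
\begin{equation}\label{eqn_correlated}
h_S(\xi)\le\sinh^2(s/2)\,(1-\xi^2),
\end{equation}
however many values $\nu$ takes. Hence common sources do not restore full aggregation. See Appendix \ref{sec_extension_proofs}.

\paragraph{More outcomes} Return to two states, but let the institution choose from a finite set $\mathcal A$, which may include outcomes that reward or punish voters. Let each voter have any utility over outcomes and states whose range in each state is at most $s$ times his entropy price, which is positive. For any target $a^*$ with $a^*(1)\ne a^*(-1)$, the equilibrium probability of missing $a^*(\omega)$ is bounded below by a positive number that depends only on $s$ and $|\mathcal A|$. This is also proved in Appendix \ref{sec_extension_proofs}.

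\section{Concluding remarks}

Whether institutional design can defeat rational ignorance is determined by the entropy price. Multiplying the cost by a constant does not change the answer, and neither does partisanship. Costs that describe a lone voter almost identically can have opposite implications for a society. For applied work, this makes the cost of learning at extreme beliefs an important thing to measure.

The results have limits. The constructions need a mediator with commitment power who knows voters' preferences and costs, and they may use very many voters. They provide a good equilibrium without excluding bad ones. The poll works because the same function $h$ governs costs at every interim belief. The impossibility results are unaffected by the first two qualifications, since they cover every institution and equilibrium. Finally, the closed-form bound is proved only for single learning. Whether repeated learning can improve on it remains open, although by Theorem \ref{thm_main} it cannot bring $\xi$ arbitrarily close to one.

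\appendix
\numberwithin{equation}{section}

\section{Proofs}\label{sec_proofs}

Pad all histories with null moves to a common length $\bar t$. For a process $X$, write $dX_t=X_t-X_{t-1}$. A subscript $\omega$ on $\P$ or $\E$ denotes conditioning on the state. Let $M_t$ be the expectation of $\omega$ given the complete history after $t$ moves.

\subsection{Proofs of lemmas}

\paragraph{Proof of Lemma \ref{lem_totals}}
Part (i): Under $\P_\omega$, the process $F$ is a martingale that ends at $Y$. Its increments are orthogonal, so
\[
\sum_iw_i\le\E\sum_t(dF_t)^2=\E[\Var(Y\mid\omega)]=\Var(Y)-\frac{\xi^2}{4}\le\frac{1-\xi^2}4.
\]

Part (ii): The martingale $M$ starts at zero. It moves only when a signal is realized, because all other moves are independent of $\omega$ given the history. Since $\xi=\E[M_{\bar t}(2Y-1)]$, we have $\E|M_{\bar t}|\ge|\xi|$. Hence $\E h_S(M_{\bar t})\ge h_S(\xi)$ and $\E M_{\bar t}^2\ge\xi^2$.

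The same signal $\Pi$ is used at all histories in a learning set $I$, and the values of $M$ at these histories average to $\mu_I$. At each of them, the expected increase in $h_S(M)$ is the mutual information of $\Pi$ under the prior with mean $M$. Mutual information is concave in the prior, so the expected increase conditional on $I$ is at most $J_I$. Summing gives $\E h_S(M_{\bar t})\le\sum_ij_i$.

Part (iii): If $\Pi$ is observed under a prior with mean $\mu$, Bayes' rule shows that the variance of the posterior mean is $(1-\mu^2)G(\mu)$, where
\[
G(\mu)=1-\sum_z\frac{2\,\Pi(z\mid1)\,\Pi(z\mid-1)}{(1+\mu)\Pi(z\mid1)+(1-\mu)\Pi(z\mid-1)}
\]
and terms with a zero numerator are omitted. The function $G$ is nonnegative and concave. Therefore, if $|\mu_I|<1$,
\begin{equation}\label{eqn_pool}
\E[(dM)^2\mid I]=\E[(1-M^2)G(M)\mid I]\le G(\mu_I)=\frac{V_I}{1-\mu_I^2}.
\end{equation}
If $|\mu_I|=1$, then $M$ does not move at $I$. Sum over $I$ and use $\E M_{\bar t}^2\ge\xi^2$. \qed

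\paragraph{Proof of Lemma \ref{lem_surprise}}
Fix $I$, $\omega$, and a realization $z_0$ of positive probability. Write $x=\P(\omega\mid I)$, $x_z=\P(\omega\mid I,z)$, and $x_0=x_{z_0}$. We may assume $0<x<1$. In this proof, regard $h$ as a function of the probability of $\omega$, so that $h(x)-\kappa x\log x$ is convex.

For each state $\omega'$, let $U_{\omega'}$ be the highest expected payoff, before attention costs, that the voter can obtain from $I$ onward in that state. It is attained by a plan that involves no learning, since in a fixed state a signal is only a randomization device.

Take $\theta\in(0,1)$ and a small $\epsilon>0$. Garble the signal at $I$ by replacing each realization $z$ with a new symbol $*$, with probability $\epsilon\theta$ if $z\ne z_0$ and with probability $\epsilon\theta+\epsilon(1-\theta)/\pi_{z_0}$ if $z=z_0$. The symbol $*$ has probability $\epsilon$ and posterior $y=(1-\theta)x_0+\theta x$. All other realizations keep their posteriors. After them, let the voter continue as before. After $*$, let him follow the plan that attains $U_{-\omega}$.

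On the event $*$, his original continuation payoff was at most $yU_\omega+(1-y)U_{-\omega}$. His new one falls short of this amount by at most $y|v+\omega|\le y\kappa s$. His saving at $I$, divided by $\epsilon$, is
\[
(1-\theta)h(x_0)+\theta\sum_z\pi_zh(x_z)-h(y)\ \ge\ (1-\theta)h(x_0)+\theta h(x)-h(y).
\]
The deviation is unprofitable and $h(x)-\kappa x\log x$ is convex, so
\[
(1-\theta)x_0\log\frac{x_0}{y}+\theta x\log\frac xy\le sy.
\]
If $x_0=0$, this says that $\log(1/\theta)\le s$ for all $\theta$, which is false. So $x_0>0$. Choose $\theta=x_0/(x+x_0)$, which gives $(1-\theta)x_0=\theta x=y/2$ and $y\le2x_0$. Then
\[
2s\ge\log\frac{xx_0}{y^2}\ge\log\frac{x}{4x_0},
\]
which is the first claim.

For the second, take a shortest history that has positive probability in exactly one state. Its last move must be a signal realization at a learning set reached in both states. That realization rules out a state, contrary to the first claim. \qed

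\paragraph{Proof of Lemma \ref{lem_dynamic}}
Fix voter $i$. The proof has four steps.

\paragraph{Step 1.} Bound information by the effect of shirking. Say that the voter \emph{shirks} if, at each of his on-path learning sets, he draws $z$ from its equilibrium distribution $\pi$ independently of the state, and otherwise follows his equilibrium strategy. Shirking costs nothing. Let $\Q_\omega$ be the resulting law of play in state $\omega$. By Lemma \ref{lem_surprise}, $\Q_\omega$ and $\P_\omega$ have the same support.

The density $X_t$ of $\Q_\omega$ with respect to $\P_\omega$ on the first $t$ moves is the product, over the signals that he has observed so far, of
\[
\frac{\pi_z}{\Pi(z\mid\omega)}=\frac{\P(\omega\mid I)}{\P(\omega\mid I,z)}\le B.
\]
Thus $X$ is a positive $\P_\omega$-martingale with $X_0=1$. It moves only at his learning sets, and by perfect recall it is a function of his own information. Let $K_\omega=\E_\omega[-\log X_{\bar t}]$, the relative entropy of $\P_\omega$ with respect to $\Q_\omega$. Expanding the logarithm gives $K_1+K_{-1}=2j_i$. His expected attention cost is at least $\kappa j_i$, and shirking is unprofitable. Hence
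\begin{equation}\label{eqn_shirk}
K_1+K_{-1}\le s\sum_\omega\big|\Q_\omega(Y=1)-\P_\omega(Y=1)\big|.
\end{equation}

\paragraph{Step 2.} Bound the relative entropy that remains at any point. Fix $\omega$ and one of his on-path pairs $(I,z)$. Since $X$ is constant on $(I,z)$, the conditional law of the past is the same under $\P_\omega$ and $\Q_\omega$. Let $K_\omega(I,z)$ be the relative entropy of $\P_\omega(\cdot\mid I,z)$ with respect to $\Q_\omega(\cdot\mid I,z)$. As in Step 1, his expected future attention cost is at least $\kappa\sum_{\omega'}\P(\omega'\mid I,z)K_{\omega'}(I,z)$.

He can avoid this cost by drawing every later signal from its equilibrium distribution in state $-\omega$, whatever the true state. This leaves play unchanged in state $-\omega$ and loses at most $\kappa s$ in state $\omega$. Dividing by $\kappa\,\P(\omega\mid I,z)>0$, we obtain
\begin{equation}\label{eqn_remaining}
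K_\omega(I,z)\le s.
\end{equation}

\paragraph{Step 3.} Show that $X$ is rarely large, even when he shirks. Keep $\omega$ fixed. Let $\tau_0=0$, and let $\tau_{\ell+1}$ be the first $t>\tau_\ell$ with $X_t\ge2X_{\tau_\ell}$, or $\infty$ if there is none. Then $X_t\le(2B)^\ell$ for $t\le\tau_\ell$.

For $\ell\ge1$, the event $\{\tau_\ell<\infty\}$ is a disjoint union of his pairs $(I,z)$. Conditional on such a pair, the event $E=\{\tau_{\ell+1}=\infty\}$ has $\P_\omega$-probability at least $1/2$, by the maximal inequality for positive martingales. The data-processing inequality and \eqref{eqn_remaining} give
\[
s\ge\P_\omega(E\mid I,z)\log\frac1{\Q_\omega(E\mid I,z)}-\log2.
\]
Hence $\Q_\omega(E\mid I,z)\ge e^{-2s}/4=1/B$.

Let $g(x)=x-1-\log x$. Since $g$ is convex and nonnegative, $\E_\omega g(X_\tau)\le\E_\omega g(X_{\bar t})=K_\omega$ for every stopping time $\tau\le\bar t$. In particular,
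\[
\Q_\omega(\tau_1<\infty)\le2B\,\P_\omega(\tau_1<\infty)\le\frac{2BK_\omega}{g(2)}\le7BK_\omega.
\]
It follows that $\Q_\omega(\tau_\ell<\infty)\le7B(1-1/B)^{\ell-1}K_\omega$. Choose $\ell$, depending only on $s$, such that $7B(1-1/B)^{\ell-1}\le1/(2s)$. Then
\begin{equation}\label{eqn_tail}
\Q_\omega(\tau_\ell<\infty)\le\frac{K_\omega}{2s}.
\end{equation}

\paragraph{Step 4.} Bound the effect of shirking by influence. Put $A=(2B)^\ell$ and $\tau=\min\{\tau_\ell,\bar t\}$. On $(0,A]$ we have $g''\ge A^{-2}$, so $g(x)\ge(x-1)^2/(2A^2)$. Therefore
\[
\E_\omega\sum_{t\le\tau}(dX_t)^2=\E_\omega(X_\tau-1)^2\le2A^2K_\omega.
\]
Let $w_{i,\omega}$ be the $\P_\omega$-expected sum of $(dF_t)^2$ over his signals, so that $w_{i,1}+w_{i,-1}=2w_i$. Both $X$ and $F$ are $\P_\omega$-martingales, and $X$ moves only at those signals. By the Cauchy--Schwarz inequality,
\[
\big|\E_{\Q_\omega}F_\tau-F_0\big|=\big|\E_\omega[X_\tau F_\tau]-F_0\big|=\Big|\E_\omega\sum_{t\le\tau}dX_t\,dF_t\Big|\le A\sqrt{2K_\omega w_{i,\omega}}.
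\]
Also, $F_\tau=Y$ unless $\tau_\ell<\infty$. So \eqref{eqn_tail} yields
\[
\big|\Q_\omega(Y=1)-\P_\omega(Y=1)\big|\le A\sqrt{2K_\omega w_{i,\omega}}+\frac{K_\omega}{2s}.
\]
Substitute this into \eqref{eqn_shirk} and apply Cauchy--Schwarz to the sum over states. The result is $2j_i\le sA\sqrt{8j_iw_i}+j_i$, so $j_i\le8s^2A^2w_i$. Take $C(s)=8s^2A^2$. \qed

\paragraph{Proof of Lemma \ref{lem_static}}
Discard realizations of probability zero. By Lemma \ref{lem_surprise}, all the numbers $y_{z\omega}=\P(z,\omega\mid I)$ are positive. Let $q_\omega(z)=\P_\omega(Y=1\mid I,z)$. The voter can change his signal at $I$ while keeping the plan that follows each realization. This leaves $q$ unchanged, and he has no later attention costs. So $(y_{z\omega})$ maximizes
\[
\sum_{z,\omega}y_{z\omega}(v+\omega)q_\omega(z)-\sum_z(y_{z1}+y_{z,-1})\,h\Big(\frac{y_{z1}-y_{z,-1}}{y_{z1}+y_{z,-1}}\Big)
\]
subject to $\sum_zy_{z\omega}=\P(\omega\mid I)$. The first-order conditions say that $(v+\omega)q_\omega(z)-\psi_\omega(\mu_z)$ does not depend on $z$.

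Now $\omega\psi_\omega'(\mu)=(1-\omega\mu)h''(\mu)\ge\kappa/(1+\omega\mu)$. Fix $\omega$, and put $x_z=\Pi(z\mid\omega)/\pi_z=(1+\omega\mu_z)/(1+\omega\mu_I)$. For all $z$ and $z'$, it follows that
\begin{equation}\label{eqn_ratio}
\Big|\log\frac{x_z}{x_{z'}}\Big|\le\frac{|\psi_\omega(\mu_z)-\psi_\omega(\mu_{z'})|}{\kappa}=\frac{1+\omega v}{\kappa}\,|q_\omega(z)-q_\omega(z')|.
\end{equation}
Let $S_\omega=\sinh((1+\omega v)/(2\kappa))$. Since $\sinh(ab)\le a\sinh b$ for $a\in[0,1]$ and $b\ge0$,
\[
(x_z-x_{z'})^2=4x_zx_{z'}\sinh^2\Big(\frac12\log\frac{x_z}{x_{z'}}\Big)\le4S_\omega^2\,x_zx_{z'}\big(q_\omega(z)-q_\omega(z')\big)^2.
\]
Multiply by $\pi_z\pi_{z'}/2$ and sum over $z$ and $z'$ to obtain
\begin{equation}\label{eqn_chi}
\sum_z\pi_z(x_z-1)^2\le4S_\omega^2\Var\big(q_\omega(z)\mid\omega,I\big)\le4S_\omega^2\,\E_\omega[(dF)^2\mid I].
\end{equation}
The second inequality is Jensen's. Indeed, $z$ is independent of the preceding history given $\omega$ and $I$, so $q_\omega(z)$ minus its conditional mean equals $\E_\omega[dF\mid I,z]$.

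The left side of \eqref{eqn_chi} equals $V_I/(1+\omega\mu_I)^2$. Averaging over states with weights $(1+\omega\mu_I)/2$ gives
\[
W_I\ge\frac{V_I}8\sum_\omega\frac1{(1+\omega\mu_I)S_\omega^2}.
\]
For Part (i), replace each $S_\omega$ by the larger of the two. For Part (ii), Cauchy--Schwarz bounds the sum below by $(1/S_1+1/S_{-1})^2/2$. This is at least $2/\sinh^2(1/(2\kappa))$, because $1/\sinh$ is convex on $(0,\infty)$. \qed

\paragraph{Proof of Lemma \ref{lem_sampling}}
Fix a group, and let its pool have $\bar n$ members. Each is called with probability $N_\omega/\bar n$ in state $\omega$, which gives the stated odds. Let $q_\omega(a)$ be the probability that $R$ wins in state $\omega$ when a given member is called and votes $a$. The probability that $R$ wins is affine in that member's ballot probability, with slope $(N_\omega/\bar n)(q_\omega(R)-q_\omega(L))$. Summing over the pool gives $D_\omega=N_\omega(q_\omega(R)-q_\omega(L))$.

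Condition \eqref{eqn_ic} therefore says that $e_\omega:=(v+\omega)q_\omega(a)-\psi_\omega(\mu_a)$ is the same for both ballots $a$. If the voter reaches posterior $\mu$ and votes $a$, his expected payoff less $h(\mu)$ is
\[
\sum_\omega\frac{1+\omega\mu}2\,e_\omega+\big[h(\mu_a)+h'(\mu_a)(\mu-\mu_a)-h(\mu)\big].
\]
The first term is affine in $\mu$, so its expectation is the same for every signal. The second is nonpositive, and it vanishes exactly when $\mu=\mu_a$. The prescribed strategy is thus optimal among all signals and ballot rules. \qed

\subsection{Proofs of theorems and propositions}

\paragraph{Proof of Proposition \ref{prop_construct}}
Since $h$ is even, assume $\mu_0\le0$. For small $\delta>0$, set
\[
r_\omega=\frac12+\frac{\omega\delta}{2(1+\omega\mu_0)},\qquad
\Delta=r_1-r_{-1}=\frac{\delta}{1-\mu_0^2},\qquad
m=\frac{r_1+r_{-1}}2,\qquad
n=\Big\lceil\frac{\zeta^2}{\Delta^2}\Big\rceil.
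\]
A voter with belief $\mu_0$ and these ballot probabilities has equally likely posteriors $\mu_R=\mu_0+\delta$ and $\mu_L=\mu_0-\delta$. The procedure collects $n$ ballots for an election and possibly further ballots for a poll. All limits below are as $\delta\to0$ with $\mu_0$ fixed.

\paragraph{Step 1.} Use the poll to set beliefs. Consider an unlimited sequence of ballots, and let $Z_t$ be the number of $R$ votes among the first $t$, minus $tm$. This random walk has drift $\omega\Delta/2$ and steps of size at most one. Let $\tau$ be the first $t$ with $Z_t>0$, and let $\tau_T=\min\{\tau,T\}$.

In state $1$, Wald's identity gives $(\Delta/2)\E_1\tau_T=\E_1Z_{\tau_T}\le1$. In state $-1$, we have $\E_{-1}\tau=\infty$, since otherwise Wald's identity would give $\E_{-1}Z_\tau<0$. So $\E_{-1}\tau_T\to\infty$ as $T\to\infty$.

With probability $\gamma$, let the mediator collect $\tau_T$ poll ballots, which are then discarded. Then $N_\omega=n+\gamma\E_\omega\tau_T$. The ratio $N_1/N_{-1}$ equals one at $\gamma=0$, and is arbitrarily small at $\gamma=1$ when $T$ is large. So we can choose $T$ and $\gamma$ such that
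\[
\frac{N_1}{N_{-1}}=\frac{1+\mu_0}{1-\mu_0}.
\]
A called voter then has belief $\mu_0$. Moreover, $n\le N_1\le n+2/\Delta$, so $N_1/n\to1$.

\paragraph{Step 2.} Use the quota to set incentives. The incumbent wins if his tally among the $n$ election ballots reaches a random quota. For each $\omega$, the quota is $\lceil nr_\omega\rceil$ with probability $\alpha_\omega$. Otherwise it is $\lceil nm\rceil$. These probabilities do not affect $N_1$ or $N_{-1}$.

The derivative of $\P(\mathrm{Bin}(n,r)\ge b)$ with respect to $r$ is $n\,\P(\mathrm{Bin}(n-1,r)=b-1)$. We have $r_\omega\to1/2$ and $\sqrt n\,\Delta\to\zeta$. In state $\omega$, the three quotas are therefore asymptotically $0$, $2\zeta$, and $\zeta$ standard deviations from the mean tally. Since $e^{-\zeta^2/2}=\kappa_0$, the de Moivre--Laplace local limit theorem gives
\[
\frac{D_\omega}{2\sqrt n}\to\frac1{\sqrt{2\pi}}\Big[\alpha_\omega+\kappa_0^4\,\alpha_{-\omega}+\kappa_0(1-\alpha_1-\alpha_{-1})\Big].
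\]
Here $D_\omega$ is affine in $(\alpha_1,\alpha_{-1})$, and the convergence is that of its coefficients.

Next, $\psi_\omega(\mu_R)-\psi_\omega(\mu_L)\sim2\delta(\omega-\mu_0)h''(\mu_0)=2\Delta\kappa_0(\omega-\mu_0)$. Step 1 gives $N_\omega(1-\omega\mu_0)=N_1(1-\mu_0)$. Hence the value of $D_\omega/(2\sqrt n)$ required by \eqref{eqn_ic} converges to
\[
t_\omega=\frac{(1-\mu_0)\,\zeta\kappa_0}{1+\omega v}.
\]
So \eqref{eqn_ic} is a pair of linear equations in $(\alpha_1,\alpha_{-1})$ whose limit is
\[
(1-\kappa_0)\,\alpha_\omega-(\kappa_0-\kappa_0^4)\,\alpha_{-\omega}=\sqrt{2\pi}\,t_\omega-\kappa_0,\qquad\omega=\pm1.
\]
The right sides are positive, because $\zeta>1$ and $t_\omega>\zeta\kappa_0/2$. The matrix has an inverse with positive entries, because $1-\kappa_0>\kappa_0-\kappa_0^4>0$. The limit system thus has a unique solution, and it is positive. Adding its two equations and using $\kappa_0\le1/4$ gives
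\[
\alpha_1+\alpha_{-1}\le2\sqrt{2\pi}\,(t_1+t_{-1})<\frac{8\sqrt{2\pi}\,\zeta\kappa_0}{1-v^2}<\frac{21\,\zeta\kappa_0}{1-v^2}<1.
\]
For small $\delta$, the exact system has a nearby solution, which is a valid pair of probabilities. By Lemma \ref{lem_sampling}, it yields an equilibrium.

\paragraph{Step 3.} Evaluate the outcome. Every quota has nonnegative incentive power. That of the middle quota converges to the probability that a standard normal variable lies in $[-\zeta,\zeta]$, which is at least $1-e^{-\zeta^2/2}=1-\kappa_0$. So
\[
\limsup\,(1-\xi)\le\frac{21\,\zeta\kappa_0}{1-v^2}+\kappa_0<\frac{22\,\zeta\kappa_0}{1-v^2}.
\]
The expected number of voters called is $(N_1+N_{-1})/2=N_1/(1+\mu_0)$. Each pays an amount asymptotic to $h''(\mu_0)\delta^2/2=\kappa_0\Delta^2(1-\mu_0^2)/2$. The total cost therefore converges to $\zeta^2\kappa_0(1-\mu_0)/2<\zeta^2\kappa_0$. Any sufficiently small $\delta$ gives both claims. \qed

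\paragraph{Proof of Theorem \ref{thm_main}}
Suppose that (i) holds for some group. Then $(1-\mu^2)h''(\mu)$ takes arbitrarily small \emph{positive} values. This is immediate if $h''$ never vanishes. If it does vanish, it is positive elsewhere by strict convexity, and it takes all intermediate values by Darboux's theorem. Both $\zeta\kappa_0$ and $\zeta^2\kappa_0$ tend to zero with $\kappa_0$, so Proposition \ref{prop_construct} gives (iii). Clearly (iii) implies (ii).

If (i) fails, Lemmas \ref{lem_totals} and \ref{lem_dynamic} show that every equilibrium of every institution satisfies
\[
\frac{\xi^2}2\le h_S(\xi)\le\sum_ij_i\le C(s)\sum_iw_i\le C(s)\,\frac{1-\xi^2}4.
\]
Thus $\xi^2\le C(s)/(C(s)+2)$, and (ii) fails. \qed

\paragraph{Proof of Theorem \ref{thm_sharp}}
Part (i): By Lemma \ref{lem_totals}(iii), Lemma \ref{lem_static}(i), and Lemma \ref{lem_totals}(i), in that order,
\[
\xi^2\le\sum_I\P(I)\frac{V_I}{1-\mu_I^2}\le4\sinh^2(s/2)\sum_iw_i\le\sinh^2(s/2)\,(1-\xi^2).
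\]
Rearranging gives $|\xi|\le\tanh(s/2)$.

Part (ii): Here $s=1/\kappa$, and the lone voter of Lemma \ref{lem_benchmark} attains the bound. By Lemma \ref{lem_totals}(ii), the sum of payoffs in any equilibrium is at most $n\xi/2-\kappa h_S(\xi)$. This function increases on $[-1,\tanh(n/(2\kappa))]$. By Part (i), it is therefore at most its value at $\tanh(1/(2\kappa))$, which is the sum of payoffs when one voter decides. \qed

\paragraph{Proof of Proposition \ref{prop_open}}
It suffices to show that $\E[(dM)^2\mid I]\le V_I$ at every on-path learning set. Lemmas \ref{lem_static}(ii) and \ref{lem_totals}(i) then give
\[
\xi^2\le\E M_{\bar t}^2\le\sum_I\P(I)V_I\le\sinh^2\Big(\frac1{2\kappa}\Big)(1-\xi^2).
\]
In a simultaneous institution, $\mu_I=0$, and the required inequality is \eqref{eqn_pool}.

In a roll call, include any randomization over ballots in the signal. This changes neither costs nor behavior. Each realization $z$ now determines a ballot, and $q_\omega(z)$ depends on $z$ only through that ballot. By \eqref{eqn_ratio}, realizations that lead to the same ballot have the same likelihood ratio. The likelihood ratio of the complete history is therefore a function of the public record. So $M=\mu_I$ at every on-path history in $I$, and $\E[(dM)^2\mid I]=V_I$. \qed

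\paragraph{Proof of Proposition \ref{prop_partisan}}
Here $s=(1+v)/\kappa$. Let $s'=(1-v)/\kappa$. Theorem \ref{thm_sharp} gives $(1-\xi^\circ)/2\ge1/(1+e^s)$. I show below that $(1-\xi^\circ)/2\le1/(1+e^\eta)$ whenever $\eta>0$ and $p=e^\eta/(1+e^\eta)$ satisfy
\begin{equation}\label{eqn_slack}
\eta<sp\qquad\text{and}\qquad s'(1-p)<1-e^{-\eta}.
\end{equation}
For any fixed $\epsilon>0$, the choice $\eta=s-\epsilon$ satisfies \eqref{eqn_slack} when $\kappa$ is small, because $s(1-p)\le se^{\epsilon-s}\to0$. This proves the proposition.

\paragraph{Step 1.} Specify the signals. For small $x>0$, define $y\in(0,x)$ by $x(1-y)/(y(1-x))=e^\eta$. A right-wing voter votes $L$ with probability $y$ in state $1$ and $x$ in state $-1$. A left-wing voter votes $R$ with probability $x$ in state $1$ and $y$ in state $-1$. The procedure will be symmetric under exchanging the candidates, states, and wings. So it is enough to verify \eqref{eqn_ic} for right-wing voters, to whom $N_\omega$ and $D_\omega$ refer from now on.

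Let $\rho=N_1/N_{-1}$. A right-wing voter's posterior odds are $\rho(1-y)/(1-x)$ after $R$ and $\rho y/x$ after $L$. For the Shannon cost, $\psi_\omega(\mu)=\kappa\log(1+\omega\mu)$. So \eqref{eqn_ic} becomes
\begin{equation}\label{eqn_partisan_ic}
sD_1=N_1\big(\eta-b(\rho)\big),\qquad s'D_{-1}=N_{-1}\,b(\rho),
\end{equation}
where
\[
b(\rho)=\log\frac{1+\rho(1-y)/(1-x)}{1+\rho y/x}.
\]
As $\rho\to0$, we have $b(\rho)/\rho\to\beta:=(1-y)/(1-x)-y/x$.

\paragraph{Step 2.} Specify the procedure. It has parameters $u,t>0$ and a large integer $T$.

With probability $1-2t/\sqrt T$, the mediator seeks agreement. She first collects and discards $\lfloor u\rfloor$ or $\lceil u\rceil$ ballots from each wing, with mean $u$. She then calls pairs consisting of one voter from each wing, and elects the first candidate on whom a pair agrees. If $T$ pairs disagree, she tosses a coin.

With probability $t/\sqrt T$, she audits the right wing. She collects $\ell=\lceil T^{1/4}\rceil$ right-wing ballots. If the share of $L$ votes is below $(x+y)/2$, then $R$ wins. Otherwise she collects $T$ more, and $R$ wins if and only if at least $\lceil T(1-x)\rceil$ of these are for $R$. With the remaining probability $t/\sqrt T$, she conducts the mirror-image audit of the left wing.

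\paragraph{Step 3.} Let $T\to\infty$. A pair agrees with probability $1/N^0:=x(1-y)+y(1-x)$ in either state. Conditional on agreement, it is right with probability $p$. So $\xi\to2p-1$, and the expected number of pairs tends to $N^0$.

Consider a right-wing ballot in a pair in state $1$. In the limit, switching it from $L$ to $R$ raises the probability that $R$ wins by $1-p$ if the partner votes $R$, and by $p$ otherwise. In state $-1$, these two amounts are interchanged. By dominated convergence over rounds, the contributions of the pairs to $D_1$ and $D_{-1}$ tend to
\[
D^0_1=N^0\big[x(1-p)+(1-x)p\big],\qquad D^0_{-1}=N^0\big[yp+(1-y)(1-p)\big].
\]

The first stage of the right-wing audit has $\ell$ ballots. Its contributions to $N_\omega$ and $D_\omega$ are at most $t\ell/\sqrt T\to0$ in absolute value. By Hoeffding's inequality, the second stage is reached with probability at most $e^{-\ell(x-y)^2/2}$ in state $1$, so its contributions to $N_1$ and $D_1$ vanish too. In state $-1$, it is reached with probability tending to one. It then adds $t\sqrt T(1+o(1))$ to $N_{-1}$. By the local limit theorem, it adds $at+o(1)$ to $D_{-1}$, where $a=(2\pi x(1-x))^{-1/2}$. The left-wing audit uses no right-wing ballots.

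Thus $N_1\to N^0+u$ and $\rho\to0$. The two sides of each equation in \eqref{eqn_partisan_ic} converge, uniformly for $(u,t)$ in compact subsets of $(0,\infty)^2$, to those of
\begin{equation}\label{eqn_limit}
sD^0_1=(N^0+u)\eta,\qquad s'(D^0_{-1}+at)=(N^0+u)\beta.
\end{equation}

\paragraph{Step 4.} Solve the equations exactly. As $x\to0$, we have $D^0_1/N^0\to p$, $D^0_{-1}/N^0\to1-p$, and $\beta\to1-e^{-\eta}$. By \eqref{eqn_slack}, we can fix $x$ so small that $sD^0_1>N^0\eta$ and $s'D^0_{-1}<N^0\beta$. The affine system \eqref{eqn_limit} has an invertible matrix $H$, and its solution $(u^*,t^*)$ is then strictly positive.

Let $E_T(u,t)$ be the vector of left sides minus right sides in \eqref{eqn_partisan_ic}. The continuous map $(u,t)\mapsto(u,t)-H^{-1}E_T(u,t)$ converges uniformly to the constant $(u^*,t^*)$ on a small closed ball around that point. For large $T$, it maps the ball into itself, and Brouwer's theorem gives a zero of $E_T$. By Lemma \ref{lem_sampling}, each such zero yields an equilibrium. Along these equilibria, $(1-\xi)/2\to1-p=1/(1+e^\eta)$. \qed

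\section{Proofs for the extensions}\label{sec_extension_proofs}

\paragraph{Correlated signals} Define $F$ and $q$ by conditioning on $\nu$ in place of $\omega$. At an on-path learning set, treat the plans that follow the realizations as a finite menu of actions. The equilibrium signal solves the Shannon rational inattention problem for this menu. By the logit formula of \citet[Theorem 1]{mckay}, $\Pi(z\mid\nu)$ is proportional, as a function of $z$, to $\pi_z\exp((v+\omega)q_\nu(z)/\kappa)$ for each $\nu$ of positive conditional probability.

Hence $x_z=\Pi(z\mid\nu)/\pi_z$ satisfies $|\log(x_z/x_{z'})|\le s|q_\nu(z)-q_\nu(z')|$. The derivation of \eqref{eqn_chi} gives
\[
\sum_z\pi_zx_z\log x_z\le\sum_z\pi_z(x_z-1)^2\le4\sinh^2(s/2)\,\E[(dF)^2\mid\nu,I].
\]
Average over $\nu$ and sum over $I$ with weights $\P(I)$. As in Lemma \ref{lem_totals}(ii), the left side is at least the mutual information between $\nu$ and the history, which is at least $h_S(\xi)$. The right side is at most $4\sinh^2(s/2)\,\E[\Var(Y\mid\nu)]$, and $\E[\Var(Y\mid\nu)]\le\E[\Var(Y\mid\omega)]\le(1-\xi^2)/4$. This proves \eqref{eqn_correlated}. \qed

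\paragraph{More outcomes} Up to a state-dependent constant, voter $i$'s utility is $\kappa sY_i$, where $Y_i\in[0,1]$ is a function of the outcome and the state. The proofs of Lemmas \ref{lem_surprise} and \ref{lem_dynamic} use only this bound on his stake. They apply with expectations of $Y_i$ in place of probabilities that $Y=1$, and with the conditional expectation $F^i$ of $Y_i$ in place of $F$.

Let $F^a$ be the conditional probability of outcome $a$ given the state and the history. By Cauchy--Schwarz, $(dF^i)^2\le|\mathcal A|\sum_a(dF^a)^2$. Let $e$ be the probability of missing $a^*(\omega)$. Summing over voters gives
\[
\sum_ij_i\le C(s)|\mathcal A|\ \E\sum_a\P(a\mid\omega)\big(1-\P(a\mid\omega)\big)\le2C(s)|\mathcal A|\,e.
\]
If $e\le1/2$, apply Lemma \ref{lem_totals}(ii) to the indicator of the outcome $a^*(1)$. It bounds the left side below by $h_S(1-2e)$. Since $h_S(1)=\log2>0$, the probability $e$ is bounded away from zero in terms of $s$ and $|\mathcal A|$. \qed

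\end{document}
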